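\documentclass[10pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{Curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\mm}{\mathbf m}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\sT}{\mathsf T}
\newcommand{\sq}{\mathsf q}
\newcommand{\eps}{\varepsilon}

\title[Point interactions of dielectric nanoparticles]{The Range and the Accuracy of the Point-Interaction Approximation for Dielectric Nanoparticles}
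\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the electromagnetic far field of a cluster of dielectric nanoparticles of size $a$ and mutual distance $a^t$, excited at distance $a^h$ from a dielectric resonance. Cao, Ghandriche and Sini approximated this field by interacting magnetic dipoles, with error $\cO(a^{h/3})$, for $9/11<h<1$ and $h\le 3-3t$. We extend the approximation to $0<h<2$ and show that it fails for $h\geq2$. At the critical density $h=3-3t$, the error is $\cO(a^{h/3}+a^{2-h})$ for all shapes and $\cO(a^{2h/3}+a^{2-h})$ for simple resonances. Both bounds are attained. With a corrected polarization matrix, one estimate covers all detunings. For absorbing particles it needs no smallness of the coupling and holds beyond the critical density. For lossless particles, we show that the smallness condition cannot be dropped at a fixed detuning, but that it can be dropped after averaging over the detuning.
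\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A non-magnetic particle of size $a$ and permittivity of order $a^{-2}$ resonates at wavelengths much larger than $a$. Near such a resonance it radiates as a magnetic dipole. A dense cluster of these particles can therefore change the permeability of the background, see \cite{BBF} for the periodic homogenization. For a single particle, the resonances and the resonant field were analyzed by Ammari, Li and Zou \cite{ALZ}.

\bigskip
The point-interaction, or Foldy--Lax, approximation for non-periodic clusters is due to Cao, Ghandriche and Sini \cite[Theorem 1.3]{CGS}, and this is the work closest to ours. Let the distance between the particles be of order $a^t$ and the detuning from the resonance be of order $a^h$. They obtain the far field up to $\cO(a^{h/3})$ when
\begin{equation}\label{old}
\tfrac9{11}<h<1\quad\text{and}\quad h\le 3-3t .
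\end{equation}
Their proof uses a smallness condition on the coupling to invert the algebraic system. They note that the bound $9/11$ is not optimal, and that $h=1$ can be reached with a large constant. The same authors derived the effective medium for periodic clusters in \cite{CGS2}. They treated clusters of dielectric-plasmonic dimers in \cite{CGS3}, again under smallness conditions and for a restricted range of $h$.

\bigskip
Our aim is to find the actual range of validity and the actual error. The restriction in \eqref{old} comes from estimating the particles one at a time. We estimate instead the interaction of the whole cluster as an operator on $\mathbb L^2$, and we eliminate all non-resonant fields with one Schur complement. Such reductions are standard for a fixed resonator, see \cite{ALZ,AGL}. Here they are uniform in the number of particles.

We borrow several ideas. The mean value argument in Lemma \ref{lem-sums} is used in \cite{CGS}. The radiative correction of a polarizability, and the energy identity that goes with it, are classical in the coupled dipole method \cite{Draine,Markel}. The idea of discarding a small set of frequencies appears in \cite{LSW}, and we implement it with a weak-$L^1$ bound from \cite{AENSS}.

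\subsection{Main results}
Let the relative permittivity be $1+\eta\chi_D$ and the relative permeability be $1$. We consider
\begin{equation}\label{U}
\Curl E-ikH=0,\qquad \Curl H+ik(1+\eta\chi_D)E=0\qquad\text{in }\mathbb R^3 .
\end{equation}
The incident wave is $E^{Inc}=p\,e^{ik\theta\cdot x}$, $H^{Inc}=(\theta\times p)e^{ik\theta\cdot x}$, with real orthogonal unit vectors $\theta,p$. The scattered wave satisfies the Silver--M\"uller condition. Under the assumptions below the problem is well posed \cite{CK,MMP}, and $E-E^{Inc}=|x|^{-1}e^{ik|x|}(E^\infty(\hat x)+\cO(|x|^{-1}))$. We write
\[
\Phi_k(x)=\frac{e^{ik|x|}}{4\pi|x|},\qquad \Upsilon_k=\operatorname{Hess}\Phi_k+k^2\Phi_kI .
\]
For fields on a domain $B$, the Newtonian and Magnetization operators are $N^kF=\Phi_k*(\chi_BF)$ and $\nabla M^kF=-\nabla\div N^kF$. We omit the index when $k=0$.

\medskip
I. \emph{Assumptions on the cluster.} We have $D=\bigcup_{m=1}^\aleph(z_m+aB)$. The points $z_m$ lie in a fixed ball $\{|x|\le R\}$, and $|z_m-z_j|\ge d$ for $m\neq j$, where $0<d\le1$. We set
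\[
\rho:=a/d,\qquad v:=\aleph a^3 .
\]
Then $a\le\rho$ and $v\le C\rho^3$. We assume that $\rho$ is below a small constant depending on $B$, $R$, the eigenvalue $\lambda$ below and the range of $k$.

\medskip
II. \emph{Assumptions on the shape.} The set $B$ is a bounded Lipschitz domain. Let $\PP$ be the orthogonal projector of $\mathbb L^2(B)$ onto the space $\mathbb X$ of divergence-free fields with zero normal trace, and $\PP'=I-\PP$. Let $\lambda>0$ be an eigenvalue of $\PP N\PP$. Its eigenspace $V$ has a real orthonormal basis $e_1,\dots,e_r$. We denote by $\mm$ the $3\times r$ matrix with columns $\frac12\int_Bx\times e_\alpha\,dx$, and we put $\mathbf P_0:=\mm\mm^T$. For large $|z|$ there is an expansion
\begin{equation}\label{Tn}
\int_B\!\int_B\Phi_0(z+x-y)\,e_\alpha(x)\cdot e_\beta(y)\,dx\,dy=\sum_{n\ge0}T_n(z)_{\alpha\beta},
\end{equation}
where $T_n$ is homogeneous of degree $-3-n$ and $T_0=\mm^T\Upsilon_0\mm$, see Section \ref{sub-dec}. We define the \emph{order} of the resonance by
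\[
\ell:=2\ \text{ if }T_1\equiv0,\qquad \ell:=1\ \text{ otherwise}.
\]
We shall see that $\ell=2$ whenever $\lambda$ is simple, and also for the first resonance of a ball.

\medskip
III. \emph{Assumption on the permittivity.} The particles are passive, that is, $\Im\eta\ge0$.

\medskip
IV. \emph{Assumptions on the frequency.} The number $k$ stays in a compact subset of $(0,\infty)$. With $\kappa:=ka$, we measure the detuning by
\[
\delta:=1-\kappa^2\eta\lambda\qquad\text{or by}\qquad \zeta:=\frac1{\kappa^2\eta}-\lambda=\frac{\lambda\delta}{1-\delta}.
\]
By III, $\Im\delta\le0$ and $\Im\zeta\le0$. We assume $|\zeta|\le\zeta_0$, where $2\zeta_0$ is the distance from $\lambda$ to the rest of the spectrum of $\PP N\PP$.

\medskip
The approximation of \cite{CGS} is
\begin{equation}\label{E0}
E_0^\infty(\hat x):=\frac{ik^3\eta}{4\pi}\sum_{m=1}^\aleph e^{-ik\hat x\cdot z_m}\,\hat x\times Q_m,
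\end{equation}
where
\begin{equation}\label{sys0}
Q_m-\frac{\eta k^2a^5}{\delta}\sum_{j\ne m}\mathbf P_0\Upsilon_k(z_m-z_j)Q_j=\frac{ika^5}{\delta}\,\mathbf P_0H^{Inc}(z_m).
\end{equation}

\begin{remark}
If $e=\Curl\phi$ and $\phi$ has zero tangential trace, then $\frac12\int_Bx\times e=\int_B\phi$. So $\mathbf P_0$ is the polarization matrix of \cite{CGS}. We keep the constant of the detuning, which is absorbed into $a^{-h}$ there. We also use the standard normalization of the far field. It differs from the formula printed in \cite{CGS} by the factor $k^2/4\pi$ and the change $\hat x\to-\hat x$.
\end{remark}

Throughout, $\Lambda(s):=\log^2(1+\sqrt s)$. Thus $\Lambda(s)\le s$, and $\Lambda(s)\sim s$ for bounded $s$. Constants are independent of $a$, $\aleph$, the points $z_m$ and the directions. The notation $\sim$ means comparability up to such constants.

\begin{theorem}\label{main-1}
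Assume I--IV. Let $d\sim a^t$ with $0\le t<1$, and $\delta=c_0a^h$ with $c_0\ne0$ and
\[
0<h<2 .
\]
Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $h<3-3t$.
\item $h=3-3t$, and the matrix of \eqref{sys0} has an inverse whose Euclidean operator norm is bounded uniformly in $a$. This is the case if $\rho^3/|\delta|$ is small enough.
\item $\Im c_0<0$ and $h<(3+\ell)(1-t)$.
\end{enumerate}
Then, for small $a$, the system \eqref{sys0} is uniquely solvable and
\begin{equation}\label{est0}
|E^\infty-E_0^\infty|\le C\,\Lambda(\aleph a^{3-h})\,\big(a^h+a^{2-h}+a^{(3+\ell)(1-t)-h}\big).
\end{equation}
In particular, the error is $\cO(a^{\ell h/3}+a^{2-h})$ when $h=3-3t$.
\end{theorem}

The bound required in (b) is the one that \cite{CGS} deduces from its smallness condition and then uses. In the range \eqref{old}, the right side of \eqref{est0} is $\cO(a^{h/3})$. It is smaller by a power of $a$ unless $h=3-3t$ and $\ell=1$. In (c) the coupling $\rho^3/|\delta|$ may tend to infinity.

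To go past $h=2$ we correct the polarization matrix. Define the $r\times r$ matrices
\begin{equation}\label{Sigma}
\begin{gathered}
\Sigma:=\kappa^2\Sigma_2+\frac{i\kappa^3}{6\pi}\mm^T\mm,\\
(\Sigma_2)_{\alpha\beta}:=\int_{\mathbb R^3}Ne_\alpha\cdot Ne_\beta\,dx+\big\langle(\nabla M)^{-1}\PP'Ne_\alpha,\PP'Ne_\beta\big\rangle_{\mathbb L^2(B)} .
\end{gathered}
\end{equation}
Here $\nabla M$ is inverted on the range of $\PP'$, where it is coercive. Hence $\Sigma_2$ is positive definite. Let $\cK_0$ be the block matrix on $(\mathbb C^r)^\aleph$ with blocks $a^3\mm^T\Upsilon_k(z_m-z_j)\mm$ for $m\ne j$ and zero diagonal blocks. Let $\cK:=\cK_0+\Sigma$, with $\Sigma$ acting on each particle. The corrected approximation is
\begin{equation}\label{sys1}
\begin{gathered}
E_1^\infty(\hat x):=\frac{ik^2a^{3/2}}{4\pi}\sum_me^{-ik\hat x\cdot z_m}\,\hat x\times\mm u_m,\\
(\zeta-\cK)u=f,\qquad f_m:=ia^{3/2}\mm^TH^{Inc}(z_m).
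\end{gathered}
\end{equation}
With $\cK_0$ in place of $\cK$ and $Q_m=a^{3/2}\mm u_m/(k\eta)$, this is \eqref{E0}--\eqref{sys0}. The correction thus replaces $\mathbf P_0/\zeta$ by $\mm(\zeta-\Sigma)^{-1}\mm^T$.

\begin{theorem}\label{main-2}
Assume I--IV and put $\eps:=\rho^{3+\ell}+a\rho^3$. There are constants $C_0$ and $C$ with the following properties.
\begin{enumerate}[(i)]
\item If $\|(\zeta-\cK)^{-1}\|\le1/\gamma$ for some $\gamma\ge C_0\eps$, then
\begin{equation}\label{est1}
|E^\infty-E_1^\infty|\le C\,\Lambda\Big(\frac v\gamma\Big)\Big(\gamma+a+\frac\eps\gamma\Big).
\end{equation}
For every cluster and every $\Re\zeta$, one can take $\gamma=|\Im\zeta|$ as soon as $|\Im\zeta|\ge C_0\eps$.
\item Fix $k$ and the cluster, and let $\eta$ vary with $\zeta$. If $\zeta_*\in\mathbb R$, $\tau>0$, $|\zeta_*|+2\tau\le\zeta_0$ and $\psi\in C^3_c(-1,1)$, then
\begin{equation}\label{est2}
\Big|\int\psi(s)\,(E^\infty-E_1^\infty)\big|_{\zeta=\zeta_*+\tau s}\,ds\Big|\le C\|\psi\|_{C^3}\,\frac v\tau\Big(\tau+a+\frac\eps\tau\Big).
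\end{equation}
\end{enumerate}
\end{theorem}

Part (i) includes the exact resonance. For instance, take one particle with $\mm$ injective. Then $d=1$ and $\gamma\sim a^3$ are admissible for all $\zeta$, so the error is $\cO(a)$, while the peak of the field is of order one.

Part (ii) concerns lossless particles and has no invertibility hypothesis. For $\tau=\rho^3$, which is the width of the band of collective resonances, it gives the error $\cO(\rho^\ell+a)$. Proposition \ref{prop-inv} provides, in addition, admissible values of $\gamma$ for most real $\zeta$.

The last theorem shows that these results are sharp.

\begin{theorem}\label{main-3}
Fix $k$. For each $\ell\in\{1,2\}$ there are a smooth connected domain $B$, a resonance of order $\ell$ and an incident wave such that the following hold at $\hat x=\theta$, for small $a$ and some $c>0$.
\begin{enumerate}[(i)]
\item Let $0<h<2$ and $\delta=c_0a^h$ with $c_0\in\mathbb R\setminus\{0\}$. There are clusters with $d\sim a^{1-h/3}$ and $\aleph\sim d^{-3}$ which satisfy (b) of Theorem \ref{main-1} and
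\[
|E^\infty-E_0^\infty|\ge c\,(a^{\ell h/3}+a^{2-h}).
\]
\item Let $\frac{\ell}{\ell+2}<t<1$ and $3(1-t)\le h\le(3+\ell)(1-t)$. There are clusters with $d\sim a^t$, and detunings with $|\Im\zeta|\sim v\sim a^h$, for which
\[
|E^\infty-E_1^\infty|\ge c\,a^{(3+\ell)(1-t)-h}.
\]
\item Let $\ell=1$, and let $h$ and $\delta$ be as in (i). For $n=0$ and for $n=1$, there are clusters of three particles with $d\sim a^{1-h/3}$ such that $E^\infty\to0$, whereas $|E_n^\infty|\ge c$.
\end{enumerate}
Moreover:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item Let $B$ be any shape with $\mathbf P_0\ne0$, and let $\aleph=1$. If $\delta=c_0a^h$ with $c_0<0$ and $h\ge2$, then $|E^\infty-E_0^\infty|\ge c\,a^{3-h}\sim|E_0^\infty|$ at $\hat x=\theta$, for a suitable incident wave.
\end{enumerate}
\end{theorem}

So the range $0<h<2$ and the error at the critical density in Theorem \ref{main-1} are optimal, and the hypothesis in (b) cannot be omitted. For $t>\ell/(\ell+2)$, the term $\eps/\gamma$ in \eqref{est1} and the order of the threshold $\gamma\ge C_0\eps$ are optimal too. We do not know whether this remains true for smaller $t$, nor whether the logarithm is needed when $v\gg\gamma$. We do not determine the best smallness constant in (b). Ours depends on $k$ and $R$.

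\bigskip
Section \ref{sec-pre} contains the preliminaries and states the a-priori estimates. Section \ref{sec-la} states the reduction to an algebraic system, the invertibility results and the properties of two reference shapes. The three theorems are deduced in Section \ref{sec-main}. The statements of Sections \ref{sec-pre} and \ref{sec-la} are proved in Sections \ref{sec-prior} and \ref{sec-proof-la}, respectively.

\section{Preliminaries and a-priori estimates}\label{sec-pre}

\subsection{Decomposition of $\mathbb L^2$}\label{sub-dec}
We have $\mathbb L^2(B)=\mathbb X\oplus\mathbb Y$ with $\mathbb Y=\nabla H^1(B)$. A field belongs to $\mathbb X$ exactly when its extension by zero is divergence-free in $\mathbb R^3$. Hence $\int_Be=0$ for $e\in\mathbb X$, and $\nabla M^k\PP=\PP\nabla M^k=0$.

On $\mathbb L^2(\mathbb R^3)$, the operator $-\nabla\div\Phi_0*$ is the orthogonal projector onto the gradients. Let $F=\nabla\varphi\in\mathbb Y$, and extend $\varphi$ to $\tilde\varphi$ with $\|\nabla\tilde\varphi\|_{\mathbb L^2(\mathbb R^3)}\le C\|F\|$. Testing against $\nabla\tilde\varphi$ gives
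\[
\langle\nabla MF,F\rangle\ge\|F\|^4/\|\nabla\tilde\varphi\|^2\ge c\|F\|^2 .
\]
So $\nabla M$ is coercive on $\mathbb Y$.

Fields in $\mathbb X$ act as curls. For $e\in\mathbb X$, define a vector measure $\mu_e$ by
\[
\int W\cdot d\mu_e:=\int_B\int_0^1s\,W(sx)\cdot\big(x\times e(x)\big)\,ds\,dx .
\]
It is supported in the convex hull of $\overline B\cup\{0\}$. Its total variation is at most $C\|e\|$, and its mass is $\frac12\int_Bx\times e$. For $W$ smooth near that hull, Poincar\'e's identity reads
\[
W(x)=\nabla\int_0^1x\cdot W(sx)\,ds+\int_0^1s\,\Curl W(sx)\times x\,ds .
\]
It follows that
\begin{equation}\label{curl}
\int_Be\cdot W\,dx=\int\Curl W\cdot d\mu_e .
\end{equation}
Away from the origin, $\Curl\Curl(\Phi_kc)=\Upsilon_kc$ for constant vectors $c$. We apply \eqref{curl} in both variables and get, for $e,e'\in\mathbb X$, $k\geq0$ and $|z|/a$ large,
\begin{multline}\label{curl2}
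\int_B\!\int_B\Phi_k\big(z+a(x-y)\big)\,e(x)\cdot e'(y)\,dx\,dy\\
=a^2\iint d\mu_e(x)\cdot\Upsilon_k\big(z+a(x-y)\big)\,d\mu_{e'}(y).
\end{multline}
Taylor's formula now gives \eqref{Tn}, with
\begin{equation}\label{Tn2}
T_n(z)_{\alpha\beta}=\frac1{n!}\iint d\mu_{e_\alpha}(x)\cdot\big((x-y)\cdot\nabla\big)^n\Upsilon_0(z)\,d\mu_{e_\beta}(y).
\end{equation}
In particular $T_n(z)^T=T_n(-z)=(-1)^nT_n(z)$. So $T_1$ is antisymmetric, and it vanishes if $r=1$. It also vanishes if $B=-B$ and all fields in $V$ are odd, because the measures $\mu_{e_\alpha}$ are then even. This covers the first resonance of a ball, recalled in Section \ref{sub-shapes}.

\subsection{Lippmann--Schwinger formulation}
The field $J=\eta E|_D$ solves $(\eta^{-1}-\mathcal G)J=E^{Inc}$ in $D$, where $\mathcal GJ=(k^2+\nabla\div)\Phi_k*(\chi_DJ)$. For a real unit vector $q\perp\hat x$,
\[
q\cdot E^\infty(\hat x)=\frac{k^2}{4\pi}\big\langle J,q\,e^{ik\hat x\cdot y}\big\rangle_{\mathbb L^2(D)} ,
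\]
see \cite{CK}. For an operator $A$ we write $\Im A=(A-A^*)/2i$. We have
\begin{equation}\label{ImU}
\Im\Upsilon_k(x)=\frac{k^3}{16\pi^2}\int_{\mathbb S^2}(I-\omega\omega^T)e^{ik\omega\cdot x}\,d\omega,\qquad \Im\Upsilon_k(0)=\frac{k^3}{6\pi}I ,
\end{equation}
and therefore $\Im\mathcal G\ge0$.

We identify $\mathbb L^2(D)$ with $\mathbb L^2(B)^\aleph$ through the unitary map $J\mapsto(a^{3/2}J(z_m+a\,\cdot))_m$. Let $\mathcal S:=\kappa^{-1}\PP+\PP'$ act on each particle, and set
\[
\mathbf A:=\mathcal S(\eta^{-1}-\mathcal G)\mathcal S,\qquad b:=\mathcal SE^{Inc}.
\]
A prime on $b$ or $f$ indicates that $(\theta,p)$ is replaced by $(\hat x,q)$. Then
\begin{equation}\label{far}
\begin{gathered}
\frac{4\pi}{k^2}\,q\cdot E^\infty=\langle\mathbf A^{-1}b,b'\rangle,\\
\frac{4\pi}{k^2}\,q\cdot E_1^\infty=\langle(\zeta-\cK)^{-1}f,f'\rangle,\qquad
\frac{4\pi}{k^2}\,q\cdot E_0^\infty=\langle(\zeta-\cK_0)^{-1}f,f'\rangle .
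\end{gathered}
\end{equation}
We split $\mathbf A=\bigoplus_mA-\mathbf G$, where $\mathbf G$ contains the interactions between distinct particles. Since $\eta^{-1}=\kappa^2(\lambda+\zeta)$, the one-particle operator on $\mathbb X\oplus\mathbb Y$ is
\begin{equation}\label{A}
A=\begin{pmatrix}\lambda+\zeta-\PP N^\kappa\PP&-\kappa\PP N^\kappa\PP'\\ -\kappa\PP'N^\kappa\PP&\PP'\big(\nabla M^\kappa+\kappa^2(\lambda+\zeta)-\kappa^2N^\kappa\big)\PP'\end{pmatrix}.
\end{equation}

\subsection{A-priori estimates}
Below, the block index $1$ refers to $V\simeq\mathbb C^r$, or to $V^\aleph$. The index $2$ refers to the orthogonal complement. Remainders of operators are measured in operator norm.

\subsubsection{One particle}
\begin{proposition}\label{prop-one}
The block $A_{22}$ is invertible with $\|A_{22}^{-1}\|\le C$. Moreover $\|A_{12}\|+\|A_{21}\|\le Ca$ and
\[
A_{11}-A_{12}A_{22}^{-1}A_{21}=\zeta-\Sigma+\cO(a^4).
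\]
\end{proposition}

\subsubsection{Several particles}
The next lemma involves only the points $z_m$.

\begin{lemma}\label{lem-sums}
Let the points $z_m$ be $d$-separated and lie in $\{|x|\le R\}$, with $d\leq1$.
\begin{enumerate}[(i)]
\item The sum $\sum_{j\ne m}|z_m-z_j|^{-n}$ is at most $Cd^{-n}$ for $n>3$, and at most $Cd^{-3}$ for $n=1,2$.
\item The symmetric matrix with blocks $\Upsilon_0(z_m-z_j)$ for $m\ne j$, and zero diagonal blocks, has its spectrum in $[-\frac4{\pi d^3},\frac2{\pi d^3}]$.
\item If $\mu_m,\mu'_m$ are vector measures supported in $\{|x-z_m|\le d/4\}$, then
\[
\Big|\sum_{m\ne j}\iint d\mu'_m(x)\cdot\Upsilon_k(x-y)\,d\mu_j(y)\Big|\le\frac C{d^3}\Big(\sum_m\|\mu_m\|^2\Big)^{1/2}\Big(\sum_m\|\mu'_m\|^2\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

Let $\cT$ be the matrix with blocks $a^{3+\ell}T_\ell(z_m-z_j)$ for $m\ne j$, and zero diagonal blocks.

\begin{proposition}\label{prop-many}
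We have $\|\mathbf G\|+\|\cK_0\|\le C\rho^3$, $\|\cT\|\le C\rho^{3+\ell}$ and
\[
\mathbf G_{11}=\cK_0+\cT+\cO(\rho^{4+\ell}+a\rho^3).
\]
In addition, $\|b\|+\|f\|\le Cv^{1/2}$ and $\|b_1-f\|\le Cav^{1/2}$.
\end{proposition}

\section{The linear algebraic system and its invertibility}\label{sec-la}

\subsection{Reduction to the resonant modes}
\begin{proposition}\label{prop-red}
There is a matrix $\cA$ on $(\mathbb C^r)^\aleph$ such that $\Im\cA\le\Im\zeta$ and
\begin{equation}\label{red1}
\cA=\zeta-\cK-\cT+\cO(\rho^{4+\ell}+a\rho^3)=\zeta-\cK+\cO(\eps).
\end{equation}
It is invertible exactly when $\mathbf A$ is, and then
\begin{equation}\label{red2}
\begin{gathered}
\frac{4\pi}{k^2}\,q\cdot E^\infty=\langle\cA^{-1}\tilde f,\tilde f'\rangle+\cO(v),\\
\|\tilde f-f\|+\|\tilde f'-f'\|\le C(a+\rho^3)v^{1/2}.
\end{gathered}
\end{equation}
\end{proposition}

\subsection{Invertibility}
We write $\cR:=(\zeta-\cK)^{-1}$ and define the interval
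\[
\mathcal I:=\Big[-\tfrac4\pi\|\mathbf P_0\|\rho^3,\ \tfrac2\pi\|\mathbf P_0\|\rho^3+\kappa^2\|\Sigma_2\|\Big].
\]

\begin{proposition}\label{prop-inv}
\begin{enumerate}[(i)]
\item We have $\Im\cK\ge0$, so that $\|\cR\|\le1/|\Im\zeta|$. The rational function $\zeta\mapsto\cR f$ has no real pole.
\item If $\Im\zeta\le0$ and $\|\cR\|\le1/\gamma$, then $\|\cR f\|^2+\|\cR^*f'\|^2\le C\Lambda(v/\gamma)/\gamma$.
\item Let $\vartheta>0$ and $0<s<1$. Outside a set of measure at most $Cs\rho^3$, all real $\zeta$ with $\dist(\zeta,\mathcal I)\ge\vartheta\rho^3$ satisfy $\|\cR\|\le C_\vartheta/(s\rho^3)$.
\item For every $\gamma>0$, the set of real $\zeta$ with $\|\cR\|>1/\gamma$ has measure at most $C\aleph\gamma$.
\end{enumerate}
\end{proposition}

Parts (iii) and (iv) are not needed for the main theorems. They make Theorem \ref{main-2}(i) applicable to lossless particles. For instance, (iii) replaces the smallness condition by a gap from the explicit interval $\mathcal I$, for most detunings and whatever the value of $kR$.

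\subsection{Two reference shapes}
Let $\omega_j:=e^{2\pi ij/3}$, $j\in\mathbb Z/3\mathbb Z$, seen as points of the plane $\{x_3=0\}\simeq\mathbb C$. Let $y_j:=-\omega_j/\sqrt3$. These points form an equilateral triangle of side one. Let $\sT_n$ be the real symmetric matrix on $(\mathbb C^r)^3$ with blocks $T_n(y_j-y_l)$ for $j\ne l$, and zero diagonal blocks. Let $g\in(\mathbb R^r)^3$ have all three entries equal to $\mm^T(\theta\times p)$.

\begin{proposition}\label{prop-shapes}
For each $\ell\in\{1,2\}$ there are a smooth connected domain $B$, invariant under the rotation by $2\pi/3$ about the $x_3$-axis, a resonance of order $\ell$ and an incident wave with the following properties. We have $\Sigma_2=\sigma I$ with $\sigma>0$. The matrix $\sT_0$ has an eigenvalue $s$ whose spectral projector $\Pi_s$ satisfies
\begin{equation}\label{nondeg}
\langle\sT_\ell\Pi_sg,\Pi_sg\rangle\ne0 .
\end{equation}
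If $\ell=1$, then $s$ can be chosen positive or negative. In both cases $s$ is double, the rotation acts on its real eigenspace as a nontrivial plane rotation, and $\Pi_s\sT_1\Pi_s=s_1\Pi_s$ with $s_1>0$.
\end{proposition}

\section{Proofs of the main theorems}\label{sec-main}

\subsection{Proof of Theorem \ref{main-2}}
(i) Let $X^2:=C\Lambda(v/\gamma)/\gamma$ be the bound in Proposition \ref{prop-inv}(ii). Suppose that $\|\mathcal E\|\le\gamma/2$. Then $\cR_{\mathcal E}:=(\zeta-\cK-\mathcal E)^{-1}$ exists, its norm is at most $2/\gamma$, and
\[
\cR_{\mathcal E}=\cR+\cR(\mathcal E+\mathcal E\cR_{\mathcal E}\mathcal E)\cR .
\]
Consequently,
\begin{equation}\label{pert}
|\langle(\cR_{\mathcal E}-\cR)f,f'\rangle|\le2\|\mathcal E\|X^2,\qquad \|\cR_{\mathcal E}f\|\le2X,\qquad\|\cR_{\mathcal E}^*f'\|\le2X .
\end{equation}
For $C_0$ large, \eqref{red1} shows that $\cA^{-1}=\cR_{\mathcal E}$ with $\|\mathcal E\|\le C\eps\le\gamma/2$. By \eqref{far} and \eqref{red2},
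\begin{equation}\label{four}
|E^\infty-E_1^\infty|\le C\Big(\eps X^2+v+(a+\rho^3)v^{1/2}X+(a+\rho^3)^2\frac v\gamma\Big).
\end{equation}
The first term is bounded by the right side of \eqref{est1}. For the other three we distinguish two cases.

If $v\le\gamma$, then $\Lambda(v/\gamma)\sim v/\gamma$. The three terms are bounded by $C(v/\gamma)(\gamma+a+\rho^3)$, and $2\rho^3\le\gamma+\rho^6/\gamma\le\gamma+\eps/\gamma$.

If $v\ge\gamma$, then $\Lambda(v/\gamma)\ge c$, $v\le v^2/\gamma$ and $(v/\gamma)^{1/2}\le v/\gamma$. Since $v\le C\rho^3$, the three terms are bounded by
\[
C\Lambda(v/\gamma)(a+\rho^3)\rho^3/\gamma\le C\Lambda(v/\gamma)\,\eps/\gamma .
\]
This proves \eqref{est1}. The choice $\gamma=|\Im\zeta|$ is allowed by Proposition \ref{prop-inv}(i).

\medskip
(ii) Let $G(w)$ be the value of $E^\infty-E_1^\infty$ at $\zeta=\zeta_*+\tau w$. The function $G$ is holomorphic near the rectangle $\{s-iy:|s|\le1,\ 0\le y\le1\}$. For $E_1^\infty$ this follows from Proposition \ref{prop-inv}(i). For $E^\infty$ it follows from the well-posedness of \eqref{U}, since $\mathbf A$ is Fredholm of index zero. We claim that
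\begin{equation}\label{G}
|G(s-iy)|\le\frac C{y^2}\,\frac v\tau\Big(\tau+a+\frac\eps\tau\Big),\qquad0<y\le1 .
\end{equation}
If $\tau y\ge C_0\eps$, this is \eqref{est1} with $\gamma=\tau y$. Otherwise, we use that $\|\cA^{-1}\|$ and $\|\cR\|$ are at most $1/(\tau y)$. This gives $|G|\le Cv/(\tau y)\le Cv\eps/(\tau y)^2$, and the claim follows.

We now use the usual almost analytic extension $\tilde\psi(s,y):=\psi-iy\psi'-\frac{y^2}2\psi''$. It satisfies $(\partial_y+i\partial_s)\tilde\psi=-\frac i2y^2\psi'''$. Differentiating $\int\tilde\psi(s,y)G(s-iy)\,ds$ in $y$ and integrating by parts in $s$, we find
\[
\int\psi G\,ds=\int\tilde\psi(s,1)G(s-i)\,ds+\frac i2\int_0^1\!\!\int y^2\psi'''(s)G(s-iy)\,ds\,dy .
\]
Together with \eqref{G}, this gives \eqref{est2}. \qed

\subsection{Proof of Theorem \ref{main-1}}
Here $|\zeta|\sim a^h$ and $\|\Sigma\|=\cO(a^2)=o(a^h)$. We first check that $\|\cR\|\le Ca^{-h}$. In case (a), this holds because $\|\cK\|=o(a^h)$. In case (c), it holds because $|\Im\zeta|\sim a^h$.

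In case (b), let $\mathcal U$ be the matrix with off-diagonal blocks $\zeta^{-1}a^3\Upsilon_k(z_m-z_j)$. By Lemma \ref{lem-sums}(iii), $\|\mathcal U\|\le C\rho^3/|\zeta|\le C$. The matrix of \eqref{sys0} is $I-\mm\mm^T\mathcal U$, so its inverse is bounded if $\rho^3/|\delta|$ is small. This matrix is invertible exactly when $I-\zeta^{-1}\cK_0=I-\mm^T\mathcal U\mm$ is, and
\[
(I-\zeta^{-1}\cK_0)^{-1}=I+\mm^T\mathcal U(I-\mm\mm^T\mathcal U)^{-1}\mm .
\]
Hence $\|(\zeta-\cK_0)^{-1}\|\le Ca^{-h}$, and the same bound follows for $\cR$.

Next, $a\rho^3\le\rho^5$ if $a\le\rho^2$, and $a\rho^3\le a^{5/2}$ otherwise. So in all three cases
\[
\eps\le C(\rho^{3+\ell}+a^2)=o(a^h).
\]
Thus \eqref{est1} applies with $\gamma\sim a^h$. Taking $\mathcal E=-\Sigma$ in \eqref{pert}, we see that $\zeta-\cK_0$ is invertible and that
\begin{equation}\label{E0E1}
|E_0^\infty-E_1^\infty|\le C\Lambda(va^{-h})\,a^{2-h}.
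\end{equation}
Adding the two estimates and using $a\le a^h+a^{2-h}$, we obtain \eqref{est0}. \qed

\subsection{Proof of Theorem \ref{main-3}}
We take $\hat x=\theta$ and $q=p$, so that $f'=f$. In (i)--(iii) we use the shapes of Proposition \ref{prop-shapes}.

\medskip
\emph{A lattice of triangles.} Consider the rational function
\[
\Psi(w):=g\cdot(w-\sT_0)^{-1}\sT_\ell(w-\sT_0)^{-1}g .
\]
By \eqref{nondeg}, it has a double pole at $s$. Let $w$ range over a bounded subset of $\{\Im w\le0\}\setminus\spec\sT_0$ on which
\begin{equation}\label{Psi}
|\Psi(w)|\ge c_1\dist(w,\spec\sT_0)^{-2}.
\end{equation}
Let $d\sim a^t$ with $\ell/(\ell+2)<t<1$. Then $d^2$ and $a$ are $o(\rho^\ell)$. Put
\[
\zeta=\kappa^2\sigma+\rho^3w,\qquad\tau:=\rho^3\dist(w,\spec\sT_0).
\]
Let $\vartheta>0$ be a small constant, to be fixed, and suppose that $\rho^{3+\ell}\le\vartheta\tau$. Define $L$ by $(a/L)^3=\vartheta\tau$. Then $4d\le L\le1$ for small $\vartheta$ and $a$. We place the particles at the points $x_n+dy_j$, where $x_n\in L\mathbb Z^3$ and $|x_n|\le R/2$. Then $v\sim\vartheta\tau$. We claim that, for a suitable $\vartheta$ and small $a$,
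\begin{equation}\label{lower}
|E^\infty-E_1^\infty|\ge c\,\rho^{3+\ell}/\tau .
\end{equation}

By Lemma \ref{lem-sums} at the scale $L$, the interactions between different triangles contribute $\cO((a/L)^3)$ to $\cK$ and $\cO((a/L)^{3+\ell})$ to $\cT$. Within a triangle, $\Upsilon_k-\Upsilon_0=\cO(1/d)$. This difference and the imaginary part of $\Sigma$ contribute $\cO(\rho^3d^2)$ to $\cK$. By \eqref{red1}, we therefore have, with constants independent of $\vartheta$,
\[
\zeta-\cK=\rho^3\bigoplus_n(w-\sT_0)+\cO(\vartheta\tau),\qquad
\zeta-\cK-\cA=\rho^{3+\ell}\bigoplus_n\sT_\ell+\cO(\vartheta\rho^{3+\ell}).
\]
So both $\cR$ and $\cA^{-1}$ equal $\rho^{-3}\bigoplus_n(w-\sT_0)^{-1}+\cO(\vartheta/\tau)$. On the triangle at $x_n$ we have $f=ia^{3/2}(e^{ik\theta\cdot x_n}g+\cO(d))$. The identity $\cA^{-1}-\cR=\cA^{-1}(\zeta-\cK-\cA)\cR$ gives
\[
\langle(\cA^{-1}-\cR)f,f\rangle=\frac v3\,\rho^{\ell-3}\Psi(w)+\cO\Big(\vartheta\,\frac{v\rho^{3+\ell}}{\tau^2}\Big).
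\]
By \eqref{Psi}, its modulus is at least $cv\rho^{3+\ell}/\tau^2$ once $\vartheta$ is small. The remaining errors in \eqref{red2} are $\cO(v+(a+\rho^3)v/\tau)$. They are $o(v\rho^{3+\ell}/\tau^2)$, because $\tau\le C\rho^3$ and $a+\rho^3=o(\rho^\ell)$. This proves \eqref{lower}.

\medskip
\emph{Proof of (ii).} Condition \eqref{Psi} holds for $w=s-iy$ with $0<y\le y_*$ and $y_*$ small. For such $w$ we have $\tau=\rho^3y=|\Im\zeta|$. The range of $h$ allows us to choose $\tau\sim a^h$ with $\rho^{3+\ell}/\vartheta\le\tau\le y_*\rho^3$. Now apply \eqref{lower}.

\medskip
\emph{Proof of (i).} Suppose first that $h<6/(3+\ell)$. Then $t=1-h/3>\ell/(\ell+2)$. Fix a large real $w$, of the sign of $c_0$, with $\Psi(w)\ne0$. Define $d$ by $\zeta=\kappa^2\sigma+\rho^3w$. Then $d\sim a^t$, $\tau\sim\rho^3$ and $\aleph\sim d^{-3}$. Condition (b) holds because $|w|$ is large. By \eqref{lower}, $|E^\infty-E_1^\infty|\ge ca^{\ell h/3}$. By \eqref{E0E1}, $|E_1^\infty-E_0^\infty|=\cO(a^{2-h})=o(a^{\ell h/3})$. The assertion follows.

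Suppose now that $h\ge6/(3+\ell)$, so that $h>1$ and $a^{\ell h/3}\le a^{2-h}$. Take any cluster with $d=\Theta a^{1-h/3}$ and $\aleph\sim d^{-3}$, where $\Theta$ is a large constant. Then $\|\cK\|+\|\cK_0\|\le C\Theta^{-3}|\zeta|$ for small $a$, and (b) holds. We have
\[
\frac{4\pi}{k^2}\,p\cdot(E_1^\infty-E_0^\infty)=\langle\cR\Sigma(\zeta-\cK_0)^{-1}f,f\rangle=\frac{\kappa^2}{\zeta^2}\big(\sigma+\cO(\Theta^{-3})\big)\|f\|^2 .
\]
Its modulus is at least $cva^{2-2h}$, with $c$ independent of $\Theta$. On the other hand, \eqref{est1} gives
\[
|E^\infty-E_1^\infty|\le Cva^{-2h}\big(a^{2h}+a^{1+h}+\rho^{3+\ell}\big)\le Cva^{2-2h}\big(o(1)+\Theta^{-3-\ell}\big).
\]
We fix $\Theta$ large and conclude, since $v\sim a^h$.

\medskip
\emph{Proof of (iii).} Place three particles at the points $dy_j$, and choose $s$ of the sign of $c_0$. For $n=0$ put $\cK^\flat=\cK_0$ and $\sigma^\flat=0$. For $n=1$ put $\cK^\flat=\cK$ and $\sigma^\flat=\kappa^2\sigma$. Then $\cK^\flat=\mathcal H+\cO(a^3)$, where
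\[
\mathcal H:=\Re\cK^\flat=\sigma^\flat+\rho^3\big(\sT_0+\cO(d^2)\big).
\]
The real symmetric matrix $\mathcal H$ commutes with the rotation. A real symmetric operator on a plane which commutes with a rotation by $2\pi/3$ is scalar. So $\mathcal H$ has a double eigenvalue $\mu(d)=\sigma^\flat+\rho^3(s+\cO(d^2))$, which is continuous in $d$. Its spectral projector is $\Pi_s+\cO(d^2)$, and the other eigenvalues are at distance at least $c\rho^3$.

Let $\Theta$ be a large constant. As $h<2$, the intermediate value theorem provides $d\sim a^{1-h/3}$ with $\zeta=\mu(d)+\Theta a^3$. Since $a^3=o(\rho^3)$ and $f=ia^{3/2}(g+\cO(d))$, a Neumann series gives
\[
\langle(\zeta-\cK^\flat)^{-1}f,f\rangle=\Theta^{-1}|\Pi_sg|^2+\cO(\Theta^{-2})+o(1).
\]
Hence $|E_n^\infty|\ge c$ for a fixed large $\Theta$.

We turn to the exact field. We have $a^3=o(\rho^4)$ and $a=o(\rho)$, so \eqref{red1} becomes
\[
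\cA=\mu(d)-\mathcal H-(\kappa^2\sigma-\sigma^\flat)-\rho^4\sT_1+o(\rho^4),\qquad0\le\kappa^2\sigma-\sigma^\flat=o(\rho^3).
\]
Decompose $\cA$ along the eigenspace of $\mu(d)$ and its complement. The first diagonal block is $-(\kappa^2\sigma-\sigma^\flat+s_1\rho^4)+o(\rho^4)$, with $s_1>0$. The second has an inverse of norm $\cO(\rho^{-3})$. The off-diagonal blocks are $\cO(\rho^4)$. Therefore $\|\cA^{-1}\|\le C\rho^{-4}$, and \eqref{red2} gives $|E^\infty|\le Ca^{3-4h/3}\to0$.

\medskip
\emph{Proof of (iv).} Take $d=1$, and choose the incident wave so that $g_0:=\mm^T(\theta\times p)\ne0$. We have $\zeta<0$, $|\zeta|\le Ca^2$ and $\cA=-(|\zeta|+\kappa^2\Sigma_2)+\cO(a^3)$. Since $\Sigma_2>0$,
\[
\frac{4\pi}{k^2}\,p\cdot(E^\infty-E_0^\infty)=a^3\big\langle\big(|\zeta|^{-1}-(|\zeta|+\kappa^2\Sigma_2)^{-1}\big)g_0,g_0\big\rangle+\cO(a^2).
\]
The first term is at least $ca^3/|\zeta|\sim a^{3-h}$, which dominates the remainder. \qed

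\section{Proofs of the a-priori estimates of Section \ref{sec-pre}}\label{sec-prior}

\subsection{Proof of Proposition \ref{prop-one}}
We have $|\operatorname{Hess}(\Phi_\kappa-\Phi_0)|\le C\kappa^2/|x|$ on bounded sets, so $\nabla M^\kappa=\nabla M+\cO(\kappa^2)$. Also
\begin{equation}\label{Phi}
\Phi_\kappa=\Phi_0+\frac{i\kappa}{4\pi}-\frac{\kappa^2|x|}{8\pi}-\frac{i\kappa^3|x|^2}{24\pi}+\cO(\kappa^4).
\end{equation}
Fields in $\mathbb X$ have mean zero. Hence $(N^\kappa-N)\PP$ and $\PP(N^\kappa-N)$ are $\cO(\kappa^2)$.

Write $V^\perp=V'\oplus\mathbb Y$ with $V'=\mathbb X\ominus V$. By \eqref{A}, the diagonal blocks of $A_{22}$ are $\lambda+\zeta-\PP N\PP$ and $\nabla M$, up to $\cO(\kappa^2)$. Their inverses are bounded, by Assumption IV and by coercivity. The off-diagonal blocks are $\cO(\kappa)$. So $A_{22}^{-1}$ is bounded, its off-diagonal blocks are $\cO(\kappa)$, and its $\mathbb Y$-$\mathbb Y$ block is $(\nabla M)^{-1}+\cO(\kappa^2)$.

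The $V'$-component of $A_{21}$ is $\cO(\kappa^2)$, because $V$ is an eigenspace of $\PP N\PP$. Its $\mathbb Y$-component is $-\kappa\PP'N+\cO(\kappa^3)$. The block $A_{12}$ has the transposed form. It follows that
\[
(A_{12}A_{22}^{-1}A_{21})_{\alpha\beta}=\kappa^2\big\langle(\nabla M)^{-1}\PP'Ne_\alpha,\PP'Ne_\beta\big\rangle+\cO(\kappa^4).
\]

It remains to compute $A_{11}$ from \eqref{Phi}. We have $-\Delta(-|x|/8\pi)=\Phi_0$, and the $e_\alpha$ have mean zero. Green's formula therefore gives
\[
-\frac1{8\pi}\int_B\!\int_B|x-y|\,e_\alpha(x)\cdot e_\beta(y)\,dx\,dy=\int_{\mathbb R^3}Ne_\alpha\cdot Ne_\beta\,dx .
\]
Testing $e_\alpha$ against $\nabla(x_jx_l)$ shows that the matrix $\int_Bx\otimes e_\alpha$ is antisymmetric. Its entries above the diagonal are, up to sign and order, the components of the column $\mm_\alpha$ of $\mm$. Thus
\[
\int_B\!\int_B|x-y|^2e_\alpha(x)\cdot e_\beta(y)\,dx\,dy=-2\Big(\int_Bx\otimes e_\alpha\Big):\Big(\int_By\otimes e_\beta\Big)=-4\,\mm_\alpha\cdot\mm_\beta .
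\]
Hence
\[
A_{11}=\zeta-\kappa^2\Big(\int_{\mathbb R^3}Ne_\alpha\cdot Ne_\beta\Big)_{\alpha\beta}-\frac{i\kappa^3}{6\pi}\mm^T\mm+\cO(\kappa^4).
\]
Comparison with \eqref{Sigma} ends the proof. \qed

\subsection{Proof of Lemma \ref{lem-sums}}
(i) The balls of radius $d/2$ centered at the $z_j$ are disjoint. So the sum is at most $Cd^{-3}\int_{d/2<|x|<2R+1}|x|^{-n}dx$.

(ii) Let $F$ equal a constant vector $w_m$ on the ball centered at $z_m$, and zero elsewhere. Let $\beta=\pi d^3/6$ be the volume of each ball. Inside a ball, the Hessian of the Newtonian potential of that ball is $-I/3$. The entries of $\Upsilon_0$ are harmonic away from the origin. By the mean value property,
\[
\langle-\nabla\div\Phi_0*F,F\rangle=\frac\beta3\sum_m|w_m|^2-\beta^2\sum_{m\ne j}\overline{w_m}\cdot\Upsilon_0(z_m-z_j)w_j .
\]
The left side lies between $0$ and $\|F\|^2=\beta\sum_m|w_m|^2$. So the spectrum lies in $[-\frac2{3\beta},\frac1{3\beta}]$.

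(iii) On bounded sets,
\begin{equation}\label{kern}
|\Upsilon_k-\Upsilon_0|\le C|z|^{-1},\qquad|\nabla(\Upsilon_k-\Upsilon_0)|\le C|z|^{-2}.
\end{equation}
On the supports of the measures, $\Upsilon_k(x-y)$ therefore differs from $\Upsilon_0(z_m-z_j)$ by at most $C(d|z_m-z_j|^{-4}+|z_m-z_j|^{-1})$. We apply (ii) to the main part. To the difference we apply Schur's test and (i). \qed

\subsection{Proof of Proposition \ref{prop-many}}
Write $z=z_m-z_j$ with $m\neq j$. Before the conjugation by $\mathcal S$, the corresponding block of $\mathcal G$ has the kernel $a^3\Upsilon_k(z+a(x-y))$. If one of the two fields on which it is tested belongs to $\mathbb X$, the Hessian part of $\Upsilon_k$ drops out. We consider the three types of blocks of $\mathbf G$.

On $\mathbb Y\times\mathbb Y$ the kernel is unchanged, and Lemma \ref{lem-sums}(iii) gives the bound $C\rho^3$.

On $\mathbb X\times\mathbb Y$ and $\mathbb Y\times\mathbb X$ the kernel is $ka^2\Phi_k(z+a(x-y))$. The field in $\mathbb X$ has mean zero, so the block has norm at most $Ca^3|z|^{-2}$. Schur's test gives the bound $C\rho^3$.

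On $\mathbb X\times\mathbb X$ the kernel is $a\Phi_k(z+a(x-y))$. By \eqref{curl2}, the bilinear form of the block is
\begin{equation}\label{XX}
a^3\iint d\mu_e(x)\cdot\Upsilon_k\big(z+a(x-y)\big)\,d\mu_{e'}(y).
\end{equation}
Lemma \ref{lem-sums}(iii) again gives the bound $C\rho^3$.

The same lemma bounds $\cK_0$, and Schur's test bounds $\cT$. Now take $e,e'\in V$ in \eqref{XX} and split $\Upsilon_k=\Upsilon_0+(\Upsilon_k-\Upsilon_0)$. We expand the first part to order $\ell$ with \eqref{Tn2}, and we freeze the second part at $z$ with \eqref{kern}. The block of $\mathbf G_{11}$ is then
\[
a^3\mm^T\Upsilon_k(z)\mm+a^{3+\ell}T_\ell(z)+\cO\big(a^{4+\ell}|z|^{-4-\ell}+a^4|z|^{-2}\big).
\]
Schur's test and Lemma \ref{lem-sums}(i) give the stated expansion.

Finally, $\Curl E^{Inc}=ikH^{Inc}$ and \eqref{curl} yield, for $e\in\mathbb X$,
\[
\kappa^{-1}a^{3/2}\int_BE^{Inc}(z_m+ax)\cdot e(x)\,dx=ia^{3/2}\int H^{Inc}(z_m+ax)\cdot d\mu_e(x).
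\]
So each particle contributes $\cO(a^{3/2})$ to $b$ and $\cO(a^{5/2})$ to $b_1-f$. We sum the squares over $m$. \qed

\section{Proofs of the results of Section \ref{sec-la}}\label{sec-proof-la}

\subsection{Proof of Proposition \ref{prop-red}}
By Propositions \ref{prop-one} and \ref{prop-many}, the block $\mathbf A_{22}$ is invertible for small $\rho$, and $\mathbf A_{22}^{-1}=\bigoplus A_{22}^{-1}+\cO(\rho^3)$. The blocks $\mathbf A_{12}$ and $\mathbf A_{21}$ are $\cO(a+\rho^3)$. The Schur complement therefore satisfies
\[
\cA:=\mathbf A_{11}-\mathbf A_{12}\mathbf A_{22}^{-1}\mathbf A_{21}=\zeta-\Sigma-\mathbf G_{11}+\cO(a^4+a\rho^3+\rho^6).
\]
Since $a\le\rho$ and $\ell\le2$, this gives \eqref{red1}.

For $u\in V^\aleph$ put $U=u-\mathbf A_{22}^{-1}\mathbf A_{21}u$. Then $\langle\cA u,u\rangle=\langle\mathbf AU,U\rangle$. As $\Im\mathcal G\ge0$ and $\Im\zeta\le0$,
\[
\Im\langle\mathbf AU,U\rangle\le\Im\zeta\,\|\PP U\|^2\le\Im\zeta\,\|u\|^2 .
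\]
Block inversion gives $\langle\mathbf A^{-1}b,b'\rangle=\langle\mathbf A_{22}^{-1}b_2,b_2'\rangle+\langle\cA^{-1}\tilde f,\tilde f'\rangle$, with
\[
\tilde f=b_1-\mathbf A_{12}\mathbf A_{22}^{-1}b_2,\qquad\tilde f'=b_1'-(\mathbf A_{22}^{-1}\mathbf A_{21})^*b_2' .
\]
Now \eqref{red2} follows from \eqref{far} and Proposition \ref{prop-many}. \qed

\subsection{Proof of Proposition \ref{prop-inv}}
(i) For tangential fields $\varphi\in\mathbb L^2(\mathbb S^2)$, put
\[
(\mathcal W\varphi)_m:=a^{3/2}\mm^T\int_{\mathbb S^2}\varphi(\omega)e^{ik\omega\cdot z_m}\,d\omega .
\]
The imaginary part of $\Sigma$ is exactly the diagonal term that is missing in $\cK_0$. By \eqref{ImU},
\begin{equation}\label{opt}
\Im\cK=\frac{k^3}{16\pi^2}\,\mathcal W\mathcal W^*\ge0 .
\end{equation}
Suppose that $\cK u=\mu u$ with $\mu$ real. Then the continuous function $\mathcal W^*u$ vanishes. Hence $\cK^*u=\mu u$, and evaluation of $\mathcal W^*u$ at $\theta$ gives $u\perp f$. So the span of these eigenvectors reduces $\cK$. The vector $f$ lies in its orthogonal complement, where $\cK$ has no real eigenvalue.

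\medskip
(ii) If $v\le\gamma$, the bound follows from $\|f\|\le Cv^{1/2}$. Let $v\ge\gamma$. We have
\[
\Im\cR=\cR(\Im\cK-\Im\zeta)\cR^*=\cR^*(\Im\cK-\Im\zeta)\cR .
\]
With \eqref{opt}, this gives $\|\cR\mathcal W\|^2+\|\cR^*\mathcal W\|^2\le C\|\cR\|\le C/\gamma$.

We now approximate $f$ by the range of $\mathcal W$. For $n\ge2$, let $Z_n(\omega,\theta)$ be the reproducing kernel of the polynomials of degree at most $n$ on $\mathbb S^2$. Its $\mathbb L^2$-norm in $\omega$ is $(n+1)/\sqrt{4\pi}$. Set
\[
\varphi_n(\omega):=iZ_n(\omega,\theta)(I-\omega\omega^T)(\theta\times p).
\]
The Taylor polynomial of degree $n-2$ of $\omega\mapsto e^{ik\omega\cdot z_m}$, multiplied by $I-\omega\omega^T$, is reproduced by $Z_n$. The Taylor remainder is at most $(kR)^{n-1}/(n-1)!$. Therefore $\|\varphi_n\|\le Cn$ and $\|f-\mathcal W\varphi_n\|\le Ce^{-n}v^{1/2}$. It follows that
\[
\|\cR f\|\le Cn\gamma^{-1/2}+Ce^{-n}v^{1/2}\gamma^{-1}.
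\]
We choose $n=2+\lceil\frac12\log(v/\gamma)\rceil$. The vector $\cR^*f'$ is treated in the same way.

\medskip
(iii), (iv) We use the following weak-$L^1$ bound \cite[Sections 1.3 and 3]{AENSS}, which goes back to Naboko. If $\Im\cK\ge0$ and $F_1,F_2$ are Hilbert--Schmidt operators, then
\begin{equation}\label{weak}
\big|\{\zeta\in\mathbb R:\|F_1(\zeta-\cK)^{-1}F_2\|_{HS}>y\}\big|\le C\|F_1\|_{HS}\|F_2\|_{HS}/y ,
\end{equation}
with an absolute constant $C$. The choice $F_1=F_2=I$ gives (iv).

For (iii), write $\cK=\cK_s+\cK_c$. Here $\cK_s$ has diagonal blocks $\kappa^2\Sigma_2$ and off-diagonal blocks $a^3T_0(z_m-z_j)$. It is Hermitian, and its spectrum lies in $\mathcal I$ by Lemma \ref{lem-sums}(ii). By \eqref{kern} and Lemma \ref{lem-sums}(i),
\[
\|\cK_c\|_{HS}^2\le Ca^6\Big(\aleph+\sum_{m\ne j}|z_m-z_j|^{-2}\Big)\le C\rho^6 .
\]
The operator $\cR_s:=(\zeta-\cK_s)^{-1}$ has norm at most $1/(\vartheta\rho^3)$, and
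\[
\cR=\cR_s+\cR_s\cK_c\cR_s+\cR_s(\cK_c\cR\cK_c)\cR_s .
\]
We conclude by \eqref{weak} with $F_1=F_2=\cK_c$ and $y=\rho^3/s$. \qed

\subsection{Proof of Proposition \ref{prop-shapes}}\label{sub-shapes}
The shape consists of three small balls centered at the points $\omega_j$ and joined by thin necks. We first compute with three point dipoles, and then pass to this shape by continuity.

\medskip
\emph{Step 1: three point dipoles.} For planar vectors $\xi,\xi',z\in\mathbb C$,
\begin{equation}\label{planar}
4\pi\,\xi\cdot\Upsilon_0(z)\xi'=\Re\Big(\frac{\bar\xi\xi'}{2|z|^3}+\frac32\,\bar\xi\,\bar\xi'\frac{z^2}{|z|^5}\Big).
\end{equation}
Let $\mathsf S$ be the $9\times9$ matrix with off-diagonal blocks $4\pi\Upsilon_0(y_j-y_l)$. On vertical vectors it has the eigenvalue $-2$, with eigenvector $(1,1,1)$, and the double eigenvalue $1$. On planar vectors, \eqref{planar} gives
\[
(\mathsf S\sq)_j=\sum_{l\ne j}\big(\tfrac12\sq_l-\tfrac32\omega_j\omega_l\bar\sq_l\big).
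\]
The vectors $(\omega_j)_j$ and $(i\omega_j)_j$ have the eigenvalues $-7/2$ and $5/2$. The remaining eigenvectors are
\[
\sq^\pm_j(\xi):=\xi+\beta_\pm\bar\xi\omega_j^2,\qquad\xi\in\mathbb C,\qquad\beta_\pm:=\frac{-1\pm\sqrt5}2 .
\]
Their eigenvalues are $s_\pm=1+\frac32\beta_\pm=(1\pm3\sqrt5)/4$. So $-2$ is simple, and $s_\pm$ are double and of opposite signs. The rotation of the triangle maps $\sq^\pm(\xi)$ to $\sq^\pm(\omega_1\xi)$.

We evaluate \eqref{Tn2} on the measures $\sum_j\sq_j\delta_{\omega_j}$, and denote the result by $T_n^*$. For three vertical unit dipoles,
\[
T_2^*=\frac12\sum_{j,l}\big((\omega_j-\omega_l)\cdot\nabla\big)^2\partial_3^2\Phi_0=-\frac92\,\partial_3^4\Phi_0 .
\]
In particular,
\begin{equation}\label{T2}
T_2^*(z)=-\frac{81}{8\pi|z|^5}\ne0\qquad\text{on }\{x_3=0\}.
\end{equation}
For the dipoles $\sq_j=\sq^+_j(\xi)$ we have
\[
\sum_j\sq_j=3\xi,\qquad\sum_j\omega_j\sq_j=3\beta_+\bar\xi,\qquad\sum_j\bar\omega_j\sq_j=0 .
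\]
Write $\omega_j\cdot\nabla=\omega_j\partial_z+\bar\omega_j\partial_{\bar z}$, and consider $T_1^*$ on the pair $\sq^+(\xi)$, $\sq^+(\xi')$. Inside the real part in \eqref{planar}, the first term contributes
\[
\tfrac92\beta_+\big(\xi\xi'\partial_{\bar z}-\overline{\xi\xi'}\partial_z\big)|z|^{-3},
\]
which is purely imaginary. The second term contributes $27i\beta_+\Im(\xi\bar\xi')\,\partial_{\bar z}(z^2|z|^{-5})$, and $\partial_{\bar z}(z^2|z|^{-5})=-\frac52z^3|z|^{-7}$. Thus
\[
T_1^*(z)[\xi,\xi']=\frac{135}{8\pi}\,\beta_+\Im(\xi\bar\xi')\,\frac{\Im(z^3)}{|z|^7}.
\]
Now $(y_{j+1}-y_j)^3=-i$ and $\sum_j\Im\big(\sq^\pm_{j+1}(\xi)\overline{\sq^\pm_j(\xi)}\big)=-\frac{3\sqrt3}2\beta_\pm^2|\xi|^2$. Therefore
\begin{equation}\label{T1}
\sum_{j\ne l}T_1^*(y_j-y_l)\big[\sq^\pm_j(\xi),\sq_l^\pm(\xi)\big]=\frac{405\sqrt3}{8\pi}\,\beta_+\beta_\pm^2|\xi|^2>0\qquad(\xi\ne0).
\end{equation}

\medskip
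\emph{Step 2: three balls.} For the unit ball, the largest eigenvalue of $\PP N\PP$ is $\pi^{-2}$. Its eigenspace consists of the fields $j_1(\pi|x|)\,c\times x/|x|$ with $c\in\mathbb C^3$, where $j_1$ is the spherical Bessel function \cite[Section 5]{ALZ}. As $j_1>0$ on $(0,\pi]$, the matrix $\mm$ of the ball equals $m_0I$ with $m_0>0$.

Let $B^\varrho$ be the union of the balls of radius $\varrho$ centered at the $\omega_j$. We rescale each of them to the unit ball. By \eqref{curl2}, the operator $\varrho^{-2}\PP N\PP$ of $B^\varrho$ becomes the direct sum of three copies of the operator of the unit ball, plus $\varrho^3$ times a uniformly bounded operator. The compression of the latter to the nine-dimensional top eigenspace tends to $m_0^2\,\mathsf S/(4\pi3^{3/2})$ as $\varrho\to0$.

By first-order perturbation theory, for small $\varrho$ the eigenvalue $-2$ of $\mathsf S$ gives rise to a simple eigenvalue for $B^\varrho$. Likewise, $s_+$ gives rise to an isolated group of total multiplicity two. The rescaled spectral subspaces converge to those of $\mathsf S$. After a normalization, the measures $\mu_e$ of \eqref{curl}, formed on each ball with respect to its center, therefore converge to the point dipoles of Step 1. So, up to positive factors, $\mm$, $T_1$ and $T_2$ converge to their values in Step 1. We fix $\varrho$ so small that $\mm\ne0$ and that the strict inequalities \eqref{T2} and \eqref{T1} persist, the former at $z=y_1-y_0$.

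\medskip
\emph{Step 3: a connected domain.} Take uniformly bounded, smooth, connected domains $B_n\supset B^\varrho\cup\{0\}$, invariant under the rotation, with $|B_n\setminus B^\varrho|\to0$. We extend all fields by zero, and let $\PP_n$ and $\PP$ be the projectors for $B_n$ and $B^\varrho$.

Any weak limit point of $\PP_nF$ is divergence-free and vanishes outside $B^\varrho$. Since $F-\PP_nF$ is orthogonal to the range of $\PP$, this limit point is $\PP F$. Moreover $\|\PP_nF\|^2=\langle\PP_nF,F\rangle\to\|\PP F\|^2$. So $\PP_n\to\PP$ strongly. As $N$ is compact on a fixed ball, $\PP_nN\PP_n\to\PP N\PP$ in norm, and the two isolated spectral subspaces converge. The entries of $\mm$, and by \eqref{Tn} those of $T_1$ and $T_2$, are polynomial moments of the eigenfunctions. So the conclusions of Step 2 hold for $B=B_n$ with $n$ large.

\medskip
For $\ell=2$ we take the simple eigenvalue. Then $r=1$, $\Sigma_2$ is a scalar, and $\mm$ is vertical by symmetry. Choose $\theta\times p$ vertical. The functions $T_0$ and $T_2$ are even and invariant under the rotation. So $g\ne0$ is an eigenvector of $\sT_0$, and $\langle\sT_2g,g\rangle=2T_2(y_1-y_0)|g|^2\ne0$.

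For $\ell=1$ we take the group of multiplicity two. The rotation acts nontrivially on its real spectral subspace $V$, as it does in the limit. Every real symmetric operator on $V$ that commutes with the rotation is therefore scalar. So the group is one double eigenvalue, and $\Sigma_2$ and $\mm^T\mm$ are scalar. Since $\mm$ intertwines the rotations, it is a positive multiple of an isometry from $V$ onto the plane $\{x_3=0\}$. We use this isometry to identify the two.

Then $\sT_0$ is a positive multiple of the planar part of $\mathsf S$. Let $s$ be its eigenvalue corresponding to $s_+$ or to $s_-$. The operator $\Pi_s\sT_1\Pi_s$ is scalar on the eigenspace by symmetry, and it is positive by \eqref{T1}. In particular $T_1\not\equiv0$. Finally, choose $\theta\times p=(1,0,0)$. Then $\Pi_sg$ is a nonzero multiple of $\sq^\pm(1)$, and \eqref{nondeg} follows. \qed

\end{document}
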